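\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\n}{\mathrm{n}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\om}{\omega}

\begin{document}

\title[Rotger's theorem on forgetful maps]{A short proof of Rotger's
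theorem on forgetful maps of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G18, 14G35}
\keywords{Shimura variety, abelian variety, quaternion algebra,
Atkin-Lehner involution}

\begin{abstract}
Rotger proved that the forgetful maps from a quaternionic Shimura
variety to Hilbert modular varieties are, away from finitely many
Heegner points, quotient maps onto their images by explicit groups of
Atkin-Lehner involutions. We give a short proof which treats all these
maps at once and makes no use of N\'eron-Severi groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cO$ be a maximal order in a totally indefinite quaternion algebra
$B$ over a totally real field $F$ of degree $n$. Principally polarized
abelian varieties of dimension $2n$ with a compatible action of $\cO$
are parametrized by a Shimura variety $X_B/\Q$. Restricting the action
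to the ring of integers $R_F$ of $F$, or to a totally real quadratic
$R_F$-order $S\subset\cO$, defines forgetful maps from $X_B$ to moduli
spaces $\cH_F$ and $\cH_S$. By a theorem of Rotger
\cite[Theorem 4.4]{Ro1}, each of these maps is the quotient by an
explicit group of Atkin-Lehner involutions, followed by a birational
morphism onto the image whose inverse is defined outside a finite set
of Heegner points.

This theorem has been applied to fields of moduli \cite{Ro3}, to the
quaternionic locus in $\mathcal A_g$ (\cite{Ro4}, \cite{LiYa}) and to
counting abelian surfaces \cite{GPSSY}. These papers rely on the
original proof, and we know of no other. That proof keeps track of the
polarization as the involutions move it. It identifies a part of the
N\'eron-Severi group with a lattice of pure quaternions, computes
pull-backs in this lattice, with a separate argument at CM points, and
applies an ampleness criterion. All three steps rest on \cite{Ro2}.

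In this note we leave the polarization fixed and move only the action
of $\cO$. Away from the Heegner points, $\cO$ is the whole ring of
$R_F$-linear endomorphisms. Two actions compatible with one
polarization therefore differ by an automorphism of $\cO$ that commutes
with the Rosati involution, and a one-line identity shows that these
automorphisms act through Rotger's groups. This determines the general
fibre. The assertions about the remaining fibres and the inverse map
are deduced only briefly in \cite{Ro1}. We prove them in full, by a norm
bound and an averaging argument. The algebra $B$ is allowed to be split.

The use of the Skolem-Noether theorem and of a unit of norm $-1$ comes
from \cite{Ro1}. For $F=\Q$, automorphisms of $\cO$ that respect the
Rosati involution are familiar from the study of Galois actions on
endomorphisms (cf.\,\cite{DiRo}, \cite{LSSV}), and their group is
sometimes written $\mathrm{Aut}_{\pm\mu}(\cO)$. Proposition \ref{End}
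is classical, as is averaging over a finite stabilizer. The norm bound
is the one usually used to show that a polarized abelian variety has
finitely many automorphisms \cite[\S 21]{Mu}.

Sections 1 to 3 recall the objects involved, and Section 4 states the
theorem. The proof is in Sections 5 and 6. When $F\ne\Q$, two
definitions of \cite{Ro1} have to be made precise (Remark
\ref{reading}). Section 7, which is not needed for the proof, shows
that the statement becomes false if either is read in the other way.

\section{Preliminaries on quaternion algebras}

We write $\beta\mapsto\bar\beta$, $\tr$ and $\n$ for the conjugation,
reduced trace and reduced norm of $B$. Let $F^*_+$ be the group of
totally positive elements of $F$, let $\cO^1$ be the group of units of
$\cO$ of norm $1$, and let $N$ be the normalizer of $\cO$ in $B^*$. We
use the following standard facts \cite[Chapters I--III]{Vi}.

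\begin{itemize}
\item Every $F$-algebra endomorphism of $B$ is inner (Skolem-Noether).
A quadratic extension of $F$ inside $B$ is its own centralizer and
splits $B$.
\item $\n(\cO^*)=R_F^*$, because $B$ is totally indefinite (Eichler).
\item An element of $B^*$ that is a local unit of $\cO$ at every prime
not dividing $\disc(B)$ belongs to $N$.
\end{itemize}

Fix $\mu\in\cO$ with $\mu^2=-D$, $D\in F^*_+$, and put
$\beta^\varrho=\mu^{-1}\bar\beta\mu$. This involution is positive, that
is, $\tr(\beta^\varrho\beta)\in F^*_+$ for $\beta\ne0$. It fixes $F$ and
the plane of quaternions anticommuting with $\mu$, and its
$(-1)$-eigenspace is $F\mu$.

\section{Shimura varieties and forgetful maps}\label{Shimura}

Let $\cI$ be a left $\cO$-ideal. Consider triplets $(A,\iota,\cL)$, where
$(A,\cL)$ is a polarized abelian variety of dimension $2n$ and
$\iota:\cO\hookrightarrow\End(A)$ is a ring homomorphism which carries
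$\varrho$ to the Rosati involution and for which $H_1(A,\Z)\simeq\cI$.
As in \cite{Ro1}, the datum $(\cO,\cI,\varrho)$ is assumed to be of
\emph{principal type}: the polarizations are principal and
$\disc(B)=(D)$. The triplets have a coarse moduli space $X_B$, a
geometrically integral quasi-projective variety of dimension $n$ over
$\Q$ (\cite{Sh1}, \cite{Sh2}).

A \emph{totally real Eichler pair} $(S,\varphi)$ consists of an
$R_F$-order $S$ in a totally real quadratic extension $L/F$ and an
$R_F$-embedding $\varphi:S\hookrightarrow\cO$ with
$\varphi(S)=\varphi(L)\cap\cO$. We identify $S$ and $L$ with their
images under $\varphi$.

Throughout, $R$ is either $R_F$ or such an order $S$. Let $\cH_R$ be the
coarse moduli space of principally polarized abelian varieties of
dimension $2n$ with an action of $R$. It is separated and locally of
finite type over $\Q$, and the forgetful map is the $\Q$-morphism
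$$
\pi_R:X_B\longrightarrow\cH_R,\qquad
[A,\iota,\cL]\longmapsto[A,\iota|_R,\cL].
$$
For $R=R_F$ we use the subscript $F$. Clearly $\pi_F$ factors through
every $\pi_R$.

We recall the complex uniformization of $\pi_F$ (\cite{Sh1},
\cite[Chapter 9]{LaBi}). Choose one triplet, with lattice
$\Lambda\simeq\cI$ and Riemann form $E$. Let $\fS$ be the set of
$F$-linear complex structures $J$ on $\Lambda\otimes\R$ for which
$q_J(u,v)=E(Ju,v)$ is symmetric and positive definite. Let $\Gamma$ be
the group of $R_F$-linear automorphisms of $(\Lambda,E)$. Denote by
$Z\subset\fS$ and $\Gamma_B\subset\Gamma$ the subsets of elements that
commute with $\cO$. Then $\fS$ is a product of $n$ Siegel half spaces of
degree $2$, on which $\Gamma$ acts properly discontinuously by
conjugation, and $Z$ is a closed complex submanifold, a product of $n$
upper half planes. The analytic space $\Gamma\backslash\fS$ is a
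connected component of $\cH_F(\C)$, and $\pi_F$ is the natural map
$$
X_B(\C)=\Gamma_B\backslash Z\longrightarrow\Gamma\backslash\fS .
$$

\section{The Atkin-Lehner group}

Put $N_+=\{\om\in N:\n(\om)\in F^*_+\}$. The \emph{positive Atkin-Lehner
group}
$$
W^1=N_+/F^*\cO^1
$$
is a finite group killed by $2$. It acts faithfully on $X_B$ by
automorphisms over $\Q$. The action is defined (\cite{Jo},
\cite[\S3.1]{Ro1}) by $[\om]\cdot[A,\iota,\cL]=[A,\iota_\om,\cL_\om]$,
where
\begin{equation}\label{AL}
\iota_\om(\beta)=\iota(\om^{-1}\beta\om),\qquad
E_\om(u,v)=E\bigl(\om u,\n(\om)^{-1}\om v\bigr),
\end{equation}
and $E$, $E_\om$ are the Riemann forms of $\cL$, $\cL_\om$. We define
$\iota_a$ by the same formula for every $a\in N$.

\section{Main theorem and a corollary}

A \emph{twist} of $(\cO,\mu)$ is an element $\chi\in\cO\cap N$ with
$\chi\mu=-\mu\chi$. Being conjugate to $-\chi$, it has trace zero, and
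$-\n(\chi)=\chi^2=\chi^\varrho\chi\in F^*_+$.

\begin{definition}\label{groups}
The \emph{twisting involution} of a twist $\chi$ is the class in $W^1$
of the elements $\om\in\chi\cO^*$ with $\n(\om)=\chi^2$. Let $V_0$ be
the group generated by all twisting involutions, and $V_0(S)$ the group
generated by those of the twists $\chi\in S$. Let $U_0$ be the image of
$N\cap F(\mu)^*$ in $W^1$. The \emph{stable group} is $W_0=U_0V_0$.
\end{definition}

Thus $U_0=(N\cap F(\mu)^*)/F^*\Omega$, where $\Omega=F(\mu)\cap\cO^1$.
By Kronecker's theorem, $\Omega$ is the group of roots of unity in
$F(\mu)\cap\cO$.

\begin{definition}\label{Heegner}
A complex point $[A,\iota,\cL]$ of $X_B$, or its image in $\cH_R$, is a
\emph{Heegner point} if $\End_{R_F}(A)\otimes\Q\simeq\M_2(C)$ for a CM
extension $C$ of $F$.
\end{definition}

Let $\widetilde X_R=\pi_R(X_B)$. We put $W_R=W_0$ if $R=R_F$, and
$W_R=V_0(S)$ if $R=S$.

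\begin{theorem}[Rotger]\label{main}
Let $(\cO,\cI,\varrho)$ be of principal type, and let $R$ be $R_F$ or
the order of a totally real Eichler pair. Then $\pi_R:X_B\to\cH_R$ is
finite, and in particular quasifinite. It is the composite, over $\Q$,
of the projection $X_B\to X_B/W_R$ and a birational morphism
$$
b_R:X_B/W_R\longrightarrow\widetilde X_R .
$$
The maximal domain of definition of $b_R^{-1}$ is
$\widetilde X_R\setminus\cT_R$, where $\cT_R$ is a finite set of Heegner
points.
\end{theorem}

\begin{corollary}\label{degree}
Let $B$ be a division algebra. Then $\pi_F$ has degree $4$ onto its
image if $(\cO,\mu)$ has a twist, and degree $2$ otherwise.
\end{corollary}

These are the degrees given in \cite[Corollary 4.5]{Ro1} when $\Omega$
has no nontrivial element of odd order. Contrary to what is stated
there, such elements do not change the degree.

\begin{remark}\label{reading}
The condition $\n(\om)=\chi^2$ is imposed in the proof in
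\cite[\S6]{Ro1}, but the definition there mentions only the class of
$\om$ in $N/F^*\cO^*$. Also, Heegner points are defined there with
$\End(A)$, which we take to mean $\End_{R_F}(A)$. Neither point matters
when $F=\Q$. In general both readings are forced, by Examples \ref{ex1}
and \ref{ex2}.
\end{remark}

\section{Endomorphisms and automorphisms}

\begin{proposition}\label{End}
There are only countably many Heegner points on $X_B$. At every other
complex point $[A,\iota,\cL]$ we have $\End_{R_F}(A)=\iota(\cO)$.
\end{proposition}

\begin{proof}
Represent the point by $J\in Z$ and identify $\Lambda\otimes\Q$ with
$B$. Since $J$ commutes with left multiplications, it is right
multiplication by some $\eta=(\eta_v)\in B\otimes_\Q\R=\M_2(\R)^n$ with
$\eta^2=-1$. Let $C=\{c\in B:c\eta=\eta c\}$. For each real place $v$,
the algebra $C$ embeds in the centralizer $\R[\eta_v]\simeq\C$ of
$\eta_v$, so it is a field. Left and right multiplications identify the
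$F$-linear endomorphisms of $B$ with $B\otimes_FB^{\mathrm{op}}$, and
those commuting with $J$ form
$$
\End_{R_F}(A)\otimes\Q=B\otimes_FC .
$$

If $C=F$, the point is not Heegner, and $\End_{R_F}(A)$ is an order of
$B$ containing the maximal order $\cO$, hence equal to it. Otherwise
$C/F$ is quadratic and $C\otimes_{F,v}\R=\R[\eta_v]$ for every $v$. Then
$C$ is a CM field that splits $B$, so the point is Heegner. In this case
$C$ determines each $\eta_v$ up to sign, and there are only countably
many choices of $C\subset B$.
\end{proof}

Now consider the group
$$
G_R=\{a\in N:\ a\mu=\pm\mu a,\ \ a\text{ centralizes }R\}.
$$
If $a\in G_R$ and $a\mu=\epsilon\mu a$, then
$a^\varrho a=\mu^{-1}\bar a\mu a=\epsilon\,\n(a)$. Choose $e\in\cO^*$
with $\n(e)=\epsilon$. By the positivity of $\varrho$,
\begin{equation}\label{key}
\n(ae)=a^\varrho a\in F^*_+ .
\end{equation}
The class $\theta(a)=[ae]\in W^1$ does not depend on $e$. Since $N$
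normalizes $\cO^*$, the map $\theta:G_R\to W^1$ is a homomorphism.

\begin{proposition}\label{action}
We have $\theta(G_R)=W_R$, and
$\theta(a)\cdot[A,\iota,\cL]=[A,\iota_a,\cL]$ for every $a\in G_R$ and
every triplet.
\end{proposition}

\begin{proof}
The elements of $G_{R_F}$ with $\epsilon=1$ form $N\cap F(\mu)^*$, and
$\theta$ maps them onto $U_0$. Those with $\epsilon=-1$ are the
$F^*$-multiples of twists, and $\theta$ maps them to the corresponding
twisting involutions. Hence $\theta(G_{R_F})=W_0$. As $G_S=G_{R_F}\cap L$
and $L\cap F(\mu)=F$, also $\theta(G_S)=V_0(S)$.

Put $\om=ae$. By \eqref{AL} and \eqref{key},
$$
E_\om(u,v)=E\bigl(eu,\n(\om)^{-1}a^\varrho a\,ev\bigr)=E(eu,ev).
$$
Moreover $\iota(e)\iota_\om(\beta)=\iota_a(\beta)\iota(e)$. So
$\iota(e)$ is an isomorphism from $(A,\iota_\om,\cL_\om)$ to
$(A,\iota_a,\cL)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The fibres}\label{fibres}
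For $a\in G_R$ we have $\iota_a|_R=\iota|_R$. By Proposition
\ref{action}, $\pi_R$ is therefore $W_R$-invariant, and it induces a
$\Q$-morphism $b_R:X_B/W_R\to\cH_R$.

Let $P=[A,\iota,\cL]$ be a non-Heegner point. Any point with the same
image can be written as $P'=[A,\iota',\cL]$ with $\iota'|_R=\iota|_R$.
Then $\iota'(\cO)\subseteq\End_{R_F}(A)=\iota(\cO)$ by Proposition
\ref{End}. By Skolem-Noether and the maximality of $\cO$, we get
$\iota'=\iota_a$ for some $a\in N$, which centralizes $R$. Both $\iota$
and $\iota_a$ carry $\varrho$ to the Rosati involution of $\cL$, so
conjugation by $a$ commutes with $\varrho$ and preserves its eigenspace
$F\mu$. As it also preserves norms, $a^{-1}\mu a=\pm\mu$. Thus $a\in G_R$
and $P'=\theta(a)P$. This shows that the fibre of $b_R$ over a
non-Heegner point of $\widetilde X_R(\C)$ has exactly one point.

\subsection{Finiteness}\label{finite}
Let $K\subset\fS$ be compact, and let $\gamma\in\Gamma$ be such that
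$\gamma\cdot Z$ contains some $J\in K$. For $\beta\in\cO$, the
endomorphism $\gamma\beta\gamma^{-1}$ of $\Lambda$ commutes with $J$, so
its adjoint for $q_J$ is its adjoint $\gamma\beta^\varrho\gamma^{-1}$ for
$E$. Its squared Hilbert-Schmidt norm for $q_J$ is thus the trace of
$\beta^\varrho\beta$ on $\Lambda$, which depends on neither $\gamma$ nor
$J$. Since $K$ is compact, this leaves finitely many possibilities for
the integral matrix $\gamma\beta\gamma^{-1}$. Letting $\beta$ run through
a $\Z$-basis of $\cO$, we find that $\gamma$ lies in one of finitely many
cosets $\gamma_k\Gamma_B$.

The preimage under $\pi_F$ of the image of $K$ is therefore the image of
$\bigcup_k(Z\cap\gamma_k^{-1}\cdot K)$. It is compact, and it is finite
if $K$ is a point. A morphism which is proper with finite fibres on
complex points is finite \cite[Exp.\ XII, Prop.\ 3.2]{SGA}, so $\pi_F$
is finite. Hence so is $\pi_R$, because $\cH_R$ is separated, and so is
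$b_R$, because $X_B\to X_B/W_R$ is surjective. In particular
$\widetilde X_R$ is closed, and we give it its reduced structure.

\subsection{Reduced fibres}\label{reduced}
Let $J\in Z$ represent a non-Heegner point, with image $x$ in $X_B/W_R$.
Its stabilizer $\Delta\subset\Gamma$ is finite. By Proposition \ref{End},
$\Delta$ lies in $\cO$, so it fixes \emph{every} point of $Z$.

Take a holomorphic germ at $x$, pull it back to $Z$, extend it to a germ
on $\fS$ at $J$, and average over $\Delta$. Averaging does not change the
restriction to $Z$, and the result descends to a germ on $\cH_F$, which
we pull back to $\cH_R$. As $Z\to(X_B/W_R)(\C)$ is open, we conclude that
every germ at $x$ is the pull-back of a germ at $b_R(x)$. So the fibre
of $b_R$ is reduced at $x$.

\subsection{Conclusion}
The morphism $b_R:X_B/W_R\to\widetilde X_R$ is finite and surjective, so
it gives an injection of coherent sheaves
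$$
\mathscr O_{\widetilde X_R}\hookrightarrow(b_R)_*\mathscr O_{X_B/W_R}.
$$
Let $\cT_R$ be the support of the cokernel. It is closed, and its
complement is the largest open set over which $b_R$ is an isomorphism.
By \S\ref{fibres} and \S\ref{reduced}, the fibre over a non-Heegner
point is a single reduced point. By Nakayama's lemma, $\cT_R(\C)$
therefore consists of Heegner points. It is then countable by
Proposition \ref{End}, and a variety with countably many complex points
is finite. In particular $b_R$ is birational.

Finally, if $b_R^{-1}$ extends to an open set $U$, then by density the
extension is inverse to $b_R:b_R^{-1}(U)\to U$, so $U$ does not meet
$\cT_R$. This proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{degree}]
The degree is $|W_0|$. The map $a\mapsto a/\bar a=a^2/\n(a)$ embeds
$(N\cap F(\mu)^*)/F^*$ in the cyclic group $\Omega$. So $U_0$ is cyclic
and killed by $2$. Since $\mu\in N$ and $\n(\mu)=D$ is not a square,
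$U_0=\{1,[\mu]\}$ has order $2$. If there is no twist, $W_0=U_0$. If
$\chi$ is a twist, $W_0=U_0\cup\theta(\chi)U_0$. As
$B=(\frac{-D,\,\chi^2}{F})$ is not split,
$\chi^2\notin F^{*2}\cup DF^{*2}$, and so $\theta(\chi)\notin U_0$.
\end{proof}

\section{Two examples}

Let $m=3$ or $102$, and let $i^2=m$, $j^2=5$, $ij=-ji$. The rational
quaternion algebra with these generators and its order
$\cO_0=\Z[i,(1+j)/2]$ both have discriminant $5m$. Take
$F=\Q(\sqrt{34})$ if $m=3$, and $F=\Q(\sqrt{409})$ if $m=102$. The
primes dividing $5m$ split in $F$, so $\cO=\cO_0\otimes R_F$ is a maximal
order of discriminant $(5m)$. For $\mu=ij$, both $i$ and $j$ are twists.
By the proof of Corollary \ref{degree},
$$
W_0=\{1,\theta(i),\theta(j),\theta(ij)\}.
$$

Let $\cE$ be an elliptic curve with $\End(\cE)=\Z[\zeta_3]$. If
$z\in\Z[\zeta_3]$ and $t=z+\bar z$ satisfy $t^2+z\bar z=m$, the hermitian
matrices
$$
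\iota^z(i)=\begin{pmatrix}-t&z\\ \bar z&t\end{pmatrix},\qquad
\iota^z(j)=\begin{pmatrix}1&2\\2&-1\end{pmatrix}
$$
define an action of $\cO_0$ on $\cE^2$. The module $H_1(\cE^2,\Z)$ is
free, because $\cO_0$ has class number one. Let $R_F$ act on $\Z^2$ by
the symmetric matrices
$$
\sqrt{34}\mapsto\begin{pmatrix}5&3\\3&-5\end{pmatrix},\qquad
\text{respectively}\qquad
\frac{1+\sqrt{409}}2\mapsto\begin{pmatrix}2&10\\10&-1\end{pmatrix}.
$$
Then $A=\cE^2\otimes\Z^2=\cE^4$, with the product polarization, defines a
point $P_z$ of $X_B$ for the ideal $\cI\simeq\cO_0\otimes\Z^2$.

\begin{example}\label{ex1}
Let $m=3$, where one may take $z=\sqrt{-3}$. Choose $e\in\cO^*$ whose
norm is the totally positive unit $35+6\sqrt{34}=(6+\sqrt{34})^2/2$.
Modulo $F^{*2}$ this norm differs from $1$, $3$, $5$ and $15$, so
$[e]\notin W_0$. Yet $\theta(i)$ and $\theta(i)[e]$ both have the class
of $i$ in $N/F^*\cO^*$. If both counted as twisting involutions, the
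stable group would have order at least $8$, whereas $\pi_F$ has degree
$4$.
\end{example}

\begin{example}\label{ex2}
Let $m=102$, $z=(9+\sqrt{-3})/2$ and $z'=(3+11\sqrt{-3})/2$. Then $P_z$
and $P_{z'}$ have the same image $y$ in $\cH_F$. If they were in one
$W_0$-orbit, Proposition \ref{action} would give a unitary matrix in
$\End_{R_F}(A)=\M_2(R_F[\zeta_3])$ conjugating $\iota^{z'}(i)$ to
$\pm\iota^z(i)$. By Kronecker's theorem its entries are zero or roots of
unity. It is thus a monomial matrix, and conjugation by it only permutes
diagonal entries. But these are $\pm3$ for $z'$ and $\pm9$ for $z$. Hence
$y\in\cT_F$, although the algebra
$\End(A)\otimes\Q=\M_4(\Q(\sqrt{-3}))$ of \emph{all} endomorphisms is not
of the form $\M_2(C)$ for a field $C$.
\end{example}

\begin{thebibliography}{GPSSY}

\bibitem[DiRo]{DiRo}
L.\ V.\ Dieulefait, V.\ Rotger, The arithmetic of QM-abelian surfaces
through their Galois representations, {\em J.\ Algebra} {\bf 281}
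(2004), 124--143.

\bibitem[GPSSY]{GPSSY}
T.\ Genao, T.\ Phillips, F.\ Saia, T.\ Santens, J.\ Yin, Counting points
on some genus zero Shimura curves, arXiv:2504.09400.

\bibitem[Jo]{Jo}
B.\ W.\ Jordan, {\em On the Diophantine arithmetic of Shimura curves},
Ph.D.\ thesis, Harvard University, 1981.

\bibitem[LaBi]{LaBi}
H.\ Lange, Ch.\ Birkenhake, {\em Complex Abelian Varieties}, Grundlehren
Math.\ Wiss.\ {\bf 302}, Springer, 1992.

\bibitem[LiYa]{LiYa}
Y.-H.\ Lin, Y.\ Yang, Quaternionic loci in Siegel's modular threefold,
arXiv:1807.00466.

\bibitem[LSSV]{LSSV}
J.\ Laga, C.\ Schembri, A.\ Shnidman, J.\ Voight, Rational torsion
points on abelian surfaces with quaternionic multiplication,
arXiv:2308.15193.

\bibitem[Mu]{Mu}
D.\ Mumford, {\em Abelian Varieties}, Oxford University Press, 1970.

\bibitem[Ro1]{Ro1}
V.\ Rotger, Modular Shimura varieties and forgetful maps, {\em Trans.\
Amer.\ Math.\ Soc.} {\bf 356} (2004), 1535--1550.

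\bibitem[Ro2]{Ro2}
V.\ Rotger, Quaternions, polarizations and class numbers, {\em J.\ reine
angew.\ Math.} {\bf 561} (2003).

\bibitem[Ro3]{Ro3}
V.\ Rotger, The field of moduli of quaternionic multiplication on
abelian varieties, {\em Int.\ J.\ Math.\ Math.\ Sci.} (2004), no.\ 52,
2795--2808.

\bibitem[Ro4]{Ro4}
V.\ Rotger, Shimura curves embedded in Igusa's threefold, in {\em
Modular curves and abelian varieties}, Progr.\ Math.\ {\bf 224},
Birkh\"auser; arXiv:math/0312435.

\bibitem[SGA]{SGA}
A.\ Grothendieck, M.\ Raynaud, {\em Rev\^etements \'etales et groupe
fondamental (SGA 1)}, Lecture Notes in Math.\ {\bf 224}, Springer, 1971.

\bibitem[Sh1]{Sh1}
G.\ Shimura, On analytic families of polarized abelian varieties and
automorphic functions, {\em Ann.\ of Math.} {\bf 78} (1963), 149--192.

\bibitem[Sh2]{Sh2}
G.\ Shimura, Construction of class fields and zeta functions of
algebraic curves, {\em Ann.\ of Math.} {\bf 85} (1967), 58--159.

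\bibitem[Vi]{Vi}
M.-F.\ Vign\'eras, {\em Arithm\'etique des alg\`ebres de quaternions},
Lecture Notes in Math.\ {\bf 800}, Springer, 1980.

\end{thebibliography}
\end{document}
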